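\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ddiv}{div}

\begin{document}
\title[Monotonic convergence by dilation]{A dilation proof of monotonic convergence for
quasilinear elliptic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Devine and Karageorgis on the system
\begin{equation*}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} g_1(v)\, |\nabla u|^{\alpha} &&\quad\text{in } \mathbb R^n,\\
\Delta_p v &= c_2|x|^{m_2} g_2(v)\, g_3(|\nabla u|) &&\quad\text{in } \mathbb R^n.
\end{aligned} \right.
\end{equation*}
The theorem compares a non-constant positive radial solution $(u,v)$ with a pair of powers
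$(u_0,v_0)$, and asserts that $u/u_0$, $v/v_0$, $u'/u_0'$ and $v'/v_0'$ decrease to $1$. We observe
that the dilates of $(u,v)$ are subsolutions which start below $(u,v)$. A single elementary
comparison then gives the monotonicity of all four quotients, and L'H\^opital's rule gives their
limits.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns radial solutions of the system
\begin{equation} \label{sys}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} g_1(v)\, |\nabla u|^{\alpha} &&\quad\text{in } \Omega,\\
\Delta_p v &= c_2|x|^{m_2} g_2(v)\, g_3(|\nabla u|) &&\quad\text{in } \Omega.
\end{aligned} \right.
\end{equation}
Throughout, $\Delta_p u=\ddiv(|\nabla u|^{p-2}\nabla u)$ with $p>1$, the dimension is $n\geq 2$, and
the parameters satisfy $c_1,c_2>0$ and $m_1,m_2,\alpha\geq 0$. We write $r=|x|$ and take
$\Omega=B_R=\{r<R\}$, where $0<R\leq\infty$, so that $R=\infty$ corresponds to the whole space.

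The model case $\Delta u=v$, $\Delta v=|\nabla u|^2$ comes from the work of D\'iaz, Lazzo and Schmidt
\cite{DLS} on viscous fluids that conduct heat. Singh \cite{S} found the growth at infinity of
radial solutions for a range of semilinear systems with power nonlinearities. Ghergu, Giacomoni and
Singh \cite{GGS} went on to treat
\begin{equation} \label{pow}
\left\{ \begin{aligned}
\Delta_p u &= c_1|x|^{m_1} v^{k_1} |\nabla u|^{\alpha} &&\quad\text{in } \Omega,\\
\Delta_p v &= c_2|x|^{m_2} v^{k_2} |\nabla u|^{k_3} &&\quad\text{in } \Omega
\end{aligned} \right.
\end{equation}
in the unweighted case $c_i=1$, $m_i=0$. They proved that global solutions are asymptotic to powers
of $r$, their main hypothesis being
\begin{equation} \label{sub}
0\leq \alpha<p-1, \qquad (p-1-\alpha)(p-1-k_2)>k_1k_3.
\end{equation}
Both \cite{S} and \cite{GGS} rely on the theory of cooperative dynamical systems. Dynamical systems
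are also the tool in \cite{DS}, for weighted semilinear systems, and in \cite{G}, for Hessian
systems.

Devine and Karageorgis \cite{DK} discovered that the convergence is monotonic, and they replaced the
powers in \eqref{pow} by functions with the following properties:
\begin{itemize}
\item[(A1)] $g_1,g_2,g_3$ are differentiable and non-decreasing on $[0,\infty)$;
\item[(A2)] on $(0,\infty)$, all three are positive and the first two are increasing;
\item[(A3)] for each $j$ there is an exponent $k_j\geq0$ such that the ratio $g_j(s)/s^{k_j}$ is
non-increasing for $s>0$ and tends to $1$ as $s\to\infty$.
\end{itemize}
Here and below, ``increasing'' and ``decreasing'' are meant strictly. As in \cite{GGS}, a
\emph{non-constant positive radial solution} is a solution whose components are radial, positive in
$\Omega$, and not constant in any neighborhood of the origin. We allow weak solutions of class $C^1$
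as well as classical ones. Our purpose is to give a simpler proof of the main result of \cite{DK}.

\begin{theorem}[{Devine and Karageorgis \cite[Theorem 1.1]{DK}}] \label{Main}
Suppose that (A1)--(A3) and \eqref{sub} hold. Then exactly one pair
$(u_0,v_0)=(C_\lambda r^\lambda,C_\mu r^\mu)$ with $\lambda,\mu,C_\lambda,C_\mu>0$ solves \eqref{pow}.
For every non-constant positive radial solution $(u,v)$ of \eqref{sys}, the quotients
\begin{equation} \label{quot}
\frac{u}{u_0}, \qquad \frac{v}{v_0}, \qquad \frac{u'}{u_0'}, \qquad \frac{v'}{v_0'}
\end{equation}
behave as follows.
\begin{itemize}
\item[(a)] When $\Omega=B_R$, each of them is decreasing on $(0,R)$.
\item[(b)] When $\Omega=\mathbb R^n$, each of them tends to $1$ as $r\to\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
The above meaning of ``non-constant'' is implicit in \cite[Lemma 2.1]{DK}. It is also forced by part
(a), since $u'/u_0'$ or $v'/v_0'$ would otherwise vanish on an interval.
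\end{remark}

The only earlier proof of Theorem \ref{Main} that we know is the one in \cite{DK}. It begins with a
convexity lemma and a comparison lemma. Its main step is to derive differential equations for the
four quotients, differentiate them again, and pass a sign from one quotient to the next by means of
integrating factors and singular limits at the origin. We dispense with both that step and the
convexity lemma by considering the dilates
\begin{equation} \label{dil}
u_\eps(r)=\eps^\lambda u(r/\eps), \qquad v_\eps(r)=\eps^\mu v(r/\eps), \qquad 0<\eps<1.
\end{equation}
Part (a) says exactly that $u_\eps,v_\eps,u_\eps',v_\eps'$ lie below $u,v,u',v'$, while (A3) makes
$(u_\eps,v_\eps)$ a subsolution. Thus the comparison lemma alone proves (a). The argument uses the
scaling of the weights $c_i r^{m_i}$, and we do not reprove the separate results
\cite[Theorems 3.2 and 4.1]{DK} on arbitrary non-decreasing weights.

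Several ingredients are not new. Identity \eqref{flux} and the first-zero argument of Lemma
\ref{Comp} come from \cite{GGS}; see also \cite[Lemma 3.1]{DK}, and \cite{D} for semilinear
inequalities. Dilations of solutions of the pure power system appear in \cite{GGS} too, in the
proofs of existence and nonexistence. Comparing a solution with its own rescaling to obtain
monotonicity is a classical device for evolution equations, as in B\'enilan and Crandall \cite{BC}.
For part (b) we follow the plan of \cite{DK}, but apply L'H\^opital's rule to \eqref{flux}, which
avoids the study of $u''/u_0''$ and $v''/v_0''$. What we add is the observation that (A3) permits a
solution of \eqref{sys} to be compared with its own dilates.

Section \ref{Sec2} puts the system in radial form and finds $(u_0,v_0)$. Section \ref{Sec3} contains
the comparison lemma and the subsolutions, and Section \ref{Sec4} deduces Theorem \ref{Main}. No
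result from the references is assumed.

\section{Monotonicity and power solutions} \label{Sec2}
From now on, (A1)--(A3) and \eqref{sub} are in force, and $(u,v)$ is a non-constant positive radial
solution of \eqref{sys} in $B_R$. Recall that a radial function $w$ satisfies
\begin{equation*}
r^{n-1}\Delta_p w=\left[r^{n-1}|w'|^{p-2}w'\right]'.
\end{equation*}
We call $w$ \emph{admissible} on $[0,R)$ if $w\in C^1[0,R)\cap C^2(0,R)$ and $w,w'>0$ on $(0,R)$. For
such $w$, we define
\begin{equation*}
L_1w=\frac{\Delta_p w}{c_1r^{m_1}(w')^\alpha}, \qquad L_2w=\frac{\Delta_p w}{c_2r^{m_2}}.
\end{equation*}
Put $q=p-1-\alpha>0$ and $\delta=(n-1)q/(p-1)>0$. Since
$r^\delta(w')^q=[r^{n-1}(w')^{p-1}]^{q/(p-1)}$, the chain rule gives
\begin{equation} \label{flux}
\left[r^\delta (w')^q\right]'=\frac{c_1q}{p-1}\,r^{\delta+m_1}L_1w, \qquad
\left[r^{n-1}(w')^{p-1}\right]'=c_2\,r^{n-1+m_2}L_2w.
\end{equation}

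\begin{lemma}[Monotonicity] \label{Mono}
The functions $u,v$ are admissible on $[0,R)$, and
\begin{equation} \label{rad}
L_1u=g_1(v), \qquad L_2v=g_2(v)\,g_3(u') \qquad\text{on } (0,R).
\end{equation}
\end{lemma}

\begin{proof}
The function $r^{n-1}|u'|^{p-2}u'$ vanishes at $0$, and by \eqref{sys} it has a continuous
non-negative derivative on $(0,R)$. If it vanished at some $\rho>0$, then $u$ would be constant on
$[0,\rho]$. Hence it is positive and $C^1$ on $(0,R)$, and so is $u'$. The same reasoning applies to
$v$, and \eqref{rad} is then a restatement of \eqref{sys}.
\end{proof}

\begin{lemma}[Power solution] \label{Power}
Exactly one pair $(u_0,v_0)=(C_\lambda r^\lambda,C_\mu r^\mu)$ with positive parameters solves
\eqref{pow}. Its exponents satisfy $\lambda,\mu>1$ and
\begin{equation} \label{exp}
\begin{aligned}
q(\lambda-1)-1-m_1&=k_1\mu, \\
(p-1)(\mu-1)-1-m_2&=k_2\mu+k_3(\lambda-1).
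\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
For $C,\kappa>0$ we have
\begin{equation*}
\Delta_p(Cr^\kappa)=b_\kappa(\kappa C)^{p-1}r^{(p-1)(\kappa-1)-1}, \qquad
b_\kappa=n-1+(p-1)(\kappa-1).
\end{equation*}
So the pair solves \eqref{pow} if and only if \eqref{exp} holds and
\begin{equation} \label{coef}
b_\lambda(\lambda C_\lambda)^q=c_1C_\mu^{k_1}, \qquad
b_\mu(\mu C_\mu)^{p-1}=c_2C_\mu^{k_2}(\lambda C_\lambda)^{k_3}.
\end{equation}
In matrix form, \eqref{exp} reads
\begin{equation} \label{M}
M\begin{pmatrix}\lambda-1\\ \mu\end{pmatrix}=\begin{pmatrix}1+m_1\\ p+m_2\end{pmatrix}, \qquad
M=\begin{pmatrix} q&-k_1\\ -k_3&p-1-k_2\end{pmatrix}.
\end{equation}
By \eqref{sub}, the determinant and the diagonal entries of $M$ are positive, so $M^{-1}$ has
non-negative entries and a positive diagonal. Thus \eqref{exp} has a unique solution, and it
satisfies $\lambda>1$ and $\mu>0$. The second line of \eqref{exp} then gives $\mu>1$. In particular
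$b_\lambda,b_\mu>0$, and we may take logarithms in \eqref{coef}. The result is a linear system for
$(\ln C_\lambda,\ln C_\mu)$ with the same invertible matrix $M$.
\end{proof}

\section{Comparison with dilated solutions} \label{Sec3}
Let $0<S\leq R$. With the sign convention of initial value problems, we call a pair $(w,z)$ of
admissible functions on $[0,S)$ a \emph{subsolution} if
\begin{equation*}
L_1w\leq g_1(z), \qquad L_2z\leq g_2(z)\,g_3(w') \qquad\text{on } (0,S).
\end{equation*}

\begin{lemma}[Comparison] \label{Comp}
If $(w,z)$ is a subsolution on $[0,S)$ with $w(0)<u(0)$ and $z(0)<v(0)$, then
\begin{equation*}
w<u, \qquad z<v, \qquad w'<u', \qquad z'<v' \qquad\text{on } (0,S).
\end{equation*}
\end{lemma}

\begin{proof}
Let $\rho\in(0,S)$ be such that $z<v$ on $[0,\rho)$. By (A2),
\begin{equation*}
L_1w\leq g_1(z)<g_1(v)=L_1u \qquad\text{on } (0,\rho).
\end{equation*}
By \eqref{flux}, the function $r^\delta[(u')^q-(w')^q]$ is therefore increasing on $[0,\rho]$. It
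vanishes at $0$, so $w'<u'$ on $(0,\rho]$. Now (A1) and (A2) give
\begin{equation*}
L_2z\leq g_2(z)\,g_3(w')<g_2(v)\,g_3(u')=L_2v \qquad\text{on } (0,\rho),
\end{equation*}
and the second identity in \eqref{flux} yields $z'<v'$ on $(0,\rho]$ in the same way. Hence
$v(\rho)-z(\rho)>v(0)-z(0)>0$, and $v-z$ cannot have a first zero in $(0,S)$. So $z<v$ throughout,
and the above applies to every $\rho\in(0,S)$. Finally, $w<u$ follows by integrating $w'<u'$.
\end{proof}

\begin{lemma}[Dilation] \label{Dil}
The pair $(u_0,v_0)$ is a subsolution on $[0,R)$. For $0<\eps<1$, the pair $(u_\eps,v_\eps)$ in
\eqref{dil} is a subsolution on $[0,\eps R)$.
\end{lemma}

\begin{proof}
All these functions are admissible by Lemmas \ref{Mono} and \ref{Power}. Assumption (A3) gives
\begin{equation} \label{hom}
s^{k_j}\leq g_j(s) \quad\text{and}\quad \theta^{k_j}g_j(s)\leq g_j(\theta s)
\qquad\text{for } s>0,\ 0<\theta<1.
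\end{equation}
Since $L_1u_0=v_0^{k_1}$ and $L_2v_0=v_0^{k_2}(u_0')^{k_3}$, the first inequality proves the claim
for $(u_0,v_0)$.

For $0<\eps<1$, write $s=r/\eps$. Then $u_\eps'(r)=\eps^{\lambda-1}u'(s)$ and
$\Delta_pu_\eps(r)=\eps^{(p-1)(\lambda-1)-1}(\Delta_pu)(s)$, and likewise for $v_\eps$ with $\mu$ in
place of $\lambda$. Using \eqref{rad} and \eqref{exp}, we obtain
\begin{align*}
L_1u_\eps(r)&=\eps^{q(\lambda-1)-1-m_1}(L_1u)(s)=\eps^{k_1\mu}g_1(v(s)),\\
L_2v_\eps(r)&=\eps^{(p-1)(\mu-1)-1-m_2}(L_2v)(s)
=\eps^{k_2\mu}g_2(v(s))\cdot\eps^{k_3(\lambda-1)}g_3(u'(s)).
\end{align*}
By \eqref{hom} with $\theta=\eps^\mu$ and $\theta=\eps^{\lambda-1}$, these two quantities are at most
$g_1(v_\eps(r))$ and $g_2(v_\eps(r))\,g_3(u_\eps'(r))$, respectively.
\end{proof}

\section{Proof of Theorem \ref{Main}} \label{Sec4}
The existence and uniqueness of $(u_0,v_0)$ is Lemma \ref{Power}. For every $0\leq\eps<1$, we have
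$u_\eps(0)=\eps^\lambda u(0)<u(0)$ and $v_\eps(0)=\eps^\mu v(0)<v(0)$. Lemmas \ref{Comp} and
\ref{Dil} therefore give
\begin{equation} \label{key}
u_\eps<u, \qquad v_\eps<v, \qquad u_\eps'<u', \qquad v_\eps'<v'.
\end{equation}
These inequalities hold on $(0,\eps R)$ if $\eps>0$, and on $(0,R)$ if $\eps=0$.

To prove (a), let $0<r<s<R$ and choose $\eps=r/s$. Then $r<\eps R$ and $u_0(r)=\eps^\lambda u_0(s)$,
so the first inequality in \eqref{key} gives
\begin{equation*}
\frac{u(s)}{u_0(s)}=\frac{u_\eps(r)}{u_0(r)}<\frac{u(r)}{u_0(r)}.
\end{equation*}
The other three inequalities in \eqref{key} treat the other three quotients, with $\lambda$ replaced
by $\mu$, $\lambda-1$ and $\mu-1$.

To prove (b), let $R=\infty$. The quotients \eqref{quot} are decreasing by (a), and they exceed $1$
by \eqref{key} with $\eps=0$. So they have limits $U,V,W,Y\in[1,\infty)$, in the order listed.
Moreover, $v>v_0$ and $u'>u_0'$ tend to infinity, so (A3) gives
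\begin{equation*}
\frac{L_1u}{L_1u_0}=\frac{g_1(v)}{v_0^{k_1}}\to V^{k_1}, \qquad
\frac{L_2v}{L_2v_0}=\frac{g_2(v)\,g_3(u')}{v_0^{k_2}(u_0')^{k_3}}\to V^{k_2}W^{k_3}
\end{equation*}
as $r\to\infty$. Apply L'H\^opital's rule to the fractions
\begin{equation} \label{frac}
\frac{u}{u_0}, \qquad \frac{v}{v_0}, \qquad \frac{r^\delta(u')^q}{r^\delta(u_0')^q}, \qquad
\frac{r^{n-1}(v')^{p-1}}{r^{n-1}(v_0')^{p-1}},
\end{equation}
whose denominators are positive multiples of positive powers of $r$. In view of \eqref{flux}, we get
\begin{equation*}
U=W, \qquad V=Y, \qquad W^q=V^{k_1}, \qquad Y^{p-1}=V^{k_2}W^{k_3}.
\end{equation*}
Thus $(\ln W,\ln V)$ lies in the kernel of the invertible matrix $M$ of \eqref{M}, and
$U=V=W=Y=1$. \qed

\begin{remark}
The proof in \cite{DK} shows that the quotients \eqref{quot} have negative derivatives at every
point. This too follows from (a). Let $F/F_0$ be any fraction in \eqref{frac}. Then $F'/F_0'$ is
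decreasing by (a), \eqref{flux} and (A3): indeed, $k_1,k_2>0$ by (A2) and (A3), so
$g_j(v)/v_0^{k_j}=(g_j(v)/v^{k_j})(v/v_0)^{k_j}$ is decreasing for $j=1,2$, while for $r=\eps s<s$,
\eqref{hom} and \eqref{key} give
\begin{equation*}
\frac{g_3(u'(s))}{u_0'(s)^{k_3}}\leq\frac{g_3(u_\eps'(r))}{u_0'(r)^{k_3}}
\leq\frac{g_3(u'(r))}{u_0'(r)^{k_3}}.
\end{equation*}
As $F(0)\geq0=F_0(0)$, we get $F(r)\geq\int_0^r(F'/F_0')\,F_0'\,dt>F_0(r)F'(r)/F_0'(r)$, which means
that $(F/F_0)'(r)<0$.
\end{remark}

\begin{remark}
The functions $g_j$ were never differentiated, so continuity may replace differentiability in (A1).
One may also replace $c_ir^{m_i}$ in \eqref{sys} by any $f_i\in C[0,\infty)$ such that
$a_i(r)=f_i(r)/(c_ir^{m_i})$ is non-increasing with limit $1$, and keep the same profile $(u_0,v_0)$.
The right-hand sides in \eqref{rad} and in the definition of a subsolution then acquire the factors
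$a_i(r)$. These affect neither Lemma \ref{Comp} nor the limits in (b), and Lemma \ref{Dil} persists
because $1\leq a_i(r/\eps)\leq a_i(r)$.
\end{remark}

\end{document}
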